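\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cut}[1]{\|#1\|_\Box}
\newcommand{\I}{\mathcal I}
\newcommand{\N}{\mathcal N}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Z}{\mathcal Z}

\begin{document}
\begin{frontmatter}
\title{Optimal Robinson approximation of unbounded graphons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graphon is Robinson if its values decrease away from the diagonal. Two functions, $\Gamma$ and $\Lambda$, are used to measure the failure of this property. Ghandehari and Janssen proved that a $[0,1]$-valued graphon $w$ lies within $14\Gamma(w)^{1/7}$ of a Robinson graphon in cut-norm. Ghandehari and Mishura obtained a bound of order $\Lambda(w)^{(p-5)/(5p-5)}$ for $L^p$-graphons with $p>5$. We prove an approximation theorem that applies to every nonnegative integrable graphon, and to both functions. On the unit ball of $L^p$ it gives the exponent $\min\{\frac13,\frac{p-1}{2p-1}\}$, with a logarithmic factor at $p=2$. This exponent is optimal for both functions and every $p$. Our bounds are tight up to constants for $\Lambda$ in the whole range, and for $\Gamma$ when $p<2$. As an application, we characterize the sparse graph sequences whose integrable limit is Robinsonian, which answers a question of Mishura.
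\end{abstract}

\begin{keyword}
graphon\sep Robinson property\sep cut-norm\sep sparse graph limits
\MSC[2020] 05C50\sep 05C62\sep 05C80
\end{keyword}
\end{frontmatter}

\section{Introduction}

Convergent sequences of dense graphs have limits that are symmetric functions from $[0,1]^2$ to $[0,1]$, called graphons \cite{LS}. For sparse graphs one first divides the adjacency matrix by the edge density, and the limits that arise can then be unbounded \cite{BCCZ}. In this paper, a \emph{graphon} is any symmetric integrable function $w:[0,1]^2\to[0,\infty)$. It is \emph{Robinson} if
\begin{equation}\label{eq:robinson}
w(x,z)\le\min\{w(x,y),w(y,z)\}\qquad\text{for all }x<y<z.
\end{equation}
Robinson graphons describe networks whose vertices lie on a line, with nearby vertices more likely to be linked. Natural examples, such as $|x-y|^{-\gamma}$ with $0<\gamma<1$, are unbounded and belong to $L^p$ only for a limited range of $p$.

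Chuangpishit, Ghandehari, Hurshman, Janssen and Kalyaniwalla \cite{CGHJK} introduced a function $\Gamma$ that adds up averaged violations of \eqref{eq:robinson}. Ghandehari and Janssen \cite{GJ} proved that $\Gamma$ is stable: every $[0,1]$-valued graphon $w$ admits a Robinson graphon $u$ with
\begin{equation}\label{eq:GJ}
\cut{w-u}\le14\,\Gamma(w)^{1/7}.
\end{equation}
They proposed improving the exponent. Their proof depends on boundedness at several points. To treat unbounded graphons, Ghandehari and Mishura \cite{GM} replaced $\Gamma$ by a second function $\Lambda$. For $p>5$ and $\|w\|_p\le1$ they obtained
\begin{equation}\label{eq:GM}
\cut{w-u}\le78\,\Lambda(w)^{\frac{p-5}{5p-5}},
\end{equation}
with exponent $1/5$ in the bounded case. Mishura \cite{M} applied \eqref{eq:GM} to sparse graph sequences, and asked whether his characterization extends to $1\le p\le5$. The definitions of $\Gamma$ and $\Lambda$ are recalled in Section~\ref{sec:def}.

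\subsection{Contribution of this paper}

We (1) remove the boundedness hypothesis from \eqref{eq:GJ} and the restriction $p>5$ from \eqref{eq:GM}, (2) find the optimal exponent in both inequalities for every $p$, and (3) answer Mishura's question.

\subsubsection*{I. Robinson approximation in $L^p$}
For $0<\eps\le1/2$, put
\[
\omega_p(\eps)=
\begin{cases}
\eps^{(p-1)/(2p-1)}&\text{if }1\le p<2,\\
\eps^{1/3}\log^{2/3}(1/\eps)&\text{if }p=2,\\
\eps^{1/3}&\text{if }2<p\le\infty.
\end{cases}
\]

\begin{theorem}\label{thm:Lp}
Let $1\le p\le\infty$ and $0<\eps\le1/2$. Let $w$ be a graphon with $\|w\|_p\le1$ and $\min\{\Gamma(w),\Lambda(w)\}\le\eps$. Then there is a Robinson step graphon $u$ with $0\le u\le\|w\|_\infty$ such that
\[
\cut{w-u}\le C_p\,\omega_p(\eps),
\]
where $C_p$ depends only on $p$.
\end{theorem}

Thus the exponent $1/7$ in \eqref{eq:GJ} becomes $1/3$, and a bound on any $L^p$-norm with $p>2$ suffices for this. Theorem~\ref{thm:Lp} follows from a single inequality that holds for all graphons (Theorem~\ref{thm:main}). In that inequality, the size of $w$ enters only through its mass near the diagonal.

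\subsubsection*{II. Optimality of the bounds}
Let $d(w)$ be the infimum of $\cut{w-u}$ over all symmetric integrable real functions $u$ satisfying \eqref{eq:robinson}. For $\Psi\in\{\Gamma,\Lambda\}$, the best possible bound is
\[
\Phi_p^\Psi(\eps)=\sup\{d(w):\ w\text{ a graphon},\ \|w\|_p\le1,\ \Psi(w)\le\eps\}.
\]

\begin{theorem}\label{thm:sharp}
For $0<\eps\le1/2$ the following hold, with implied constants depending only on $p$.
\begin{itemize}
\item[(i)] $\Phi_p^\Lambda(\eps)\asymp\omega_p(\eps)$ for $1\le p\le\infty$.
\item[(ii)] $\Phi_p^\Gamma(\eps)\asymp\omega_p(\eps)$ for $1\le p<2$.
\item[(iii)] $\eps^{1/3}\log^{-7/3}(1/\eps)\lesssim\Phi_p^\Gamma(\eps)\lesssim\omega_p(\eps)$ for $2\le p\le\infty$.
\end{itemize}
\end{theorem}

In particular, each function is stable on the unit ball of $L^p$ exactly when $p>1$. In case (iii) we determine the exponent, but a polylogarithmic gap remains.

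\subsubsection*{III. Recognition of sparse graph sequences}
Although there is no uniform rate for $p=1$, Theorem~\ref{thm:main} still applies along convergent sequences. For a labeled graph $G$ with at least one edge, let $\widehat w_G$ be the step graphon of its adjacency matrix, scaled to have integral $1$. A graphon is \emph{Robinsonian} if it has cut-distance $0$ from a Robinson graphon.

\begin{theorem}\label{thm:rec}
Let $\{G_n\}$ be a sequence of graphs with $|V(G_n)|\to\infty$, and let $w$ be a graphon with $\delta_\Box(\widehat w_{G_n},w)\to0$. The following are equivalent.
\begin{itemize}
\item[(i)] $w$ is Robinsonian.
\item[(ii)] The graphs can be labeled so that $\Gamma(\widehat w_{G_n})\to0$.
\item[(iii)] The graphs can be labeled so that $\Lambda(\widehat w_{G_n})\to0$.
\end{itemize}
\end{theorem}

The equivalence of (i) and (ii) for dense graphs is \cite[Theorem 5.3]{GJ}. The equivalence of (i) and (iii) for $w\in L^p$ with $p>5$ is the main result of \cite{M}.

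\subsection{Related methods}

The approximations in \cite{GJ,GM} take suprema of averages over cells of one fixed size. We instead average over a Whitney-type grid, which becomes finer near the diagonal, and then sort rows and columns. Sorting one coordinate at a time is a standard device in monotonicity testing; see \cite{DGLRRS}, and \cite{FP} for a version in $L^1$. We also compare each cell with its diagonal neighbour to get a telescoping sum, an idea used in \cite[Lemma 5.1]{GJ}. An analogue of $\Gamma$ for bounded monotone kernels was studied in \cite{BJR}.

The main difficulty in the unbounded case concerns $\Gamma$. Its inner integral runs over all distances from the diagonal, so a violation at one distance can be hidden by a steep decrease at another. Lemma~\ref{lem:local} separates the distances by testing $\Gamma$ on sparse random sets.

\section{Definitions, notations and background}\label{sec:def}

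All sets and functions are measurable, and graphons are extended by zero outside $[0,1]^2$. We write $[t]_+=\max\{t,0\}$. For sets, $A\le B$ means that $a\le b$ for all $a\in A$ and $b\in B$. Unless stated otherwise, constants implied by $\lesssim$ and $\asymp$ are absolute.

A \emph{dyadic number} is an integer power of $2$. For dyadic $h\le1$, let $\I_h$ be the partition of $[0,1]$ into intervals of length $h$. An \emph{$h$-square} is a product of two of these intervals. The graphon $w_h$ is obtained by averaging $w$ over each $h$-square.

\subsection{Cut-norm and cut-distance}
For integrable $f$, let $\cut f=\sup_{S,T}|\int_{S\times T}f|$. The cut-distance is $\delta_\Box(u,w)=\inf_\phi\cut{u^\phi-w}$, where $\phi$ ranges over measure preserving bijections of $[0,1]$ and $u^\phi(x,y)=u(\phi(x),\phi(y))$. We use the standard bounds
\begin{equation}\label{eq:cut}
\Big|\iint a(x)b(y)f(x,y)\,dx\,dy\Big|\le4\cut f,\qquad
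\Big|\sum_i\int_{S_i\times T_i}f\Big|\le4\cut f.
\end{equation}
Here $|a|,|b|\le1$, the sets $S_i$ are pairwise disjoint, and so are the sets $T_i$. The second bound follows from the first by giving $S_i$ and $T_i$ a common random sign.

\subsection{The functions $\Gamma$ and $\Lambda$}
For a graphon $w$ and a set $B$, write
\[
D_B(y,z)=\int_B\big(w(x,z)-w(x,y)\big)\,dx.
\]
The functions of \cite{CGHJK} and \cite{GM} are
\begin{align*}
\Gamma(w)&=\sup_{A}\iint_{0\le y<z\le1}\Big(\big[D_{A\cap[0,y]}(y,z)\big]_++\big[-D_{A\cap[z,1]}(y,z)\big]_+\Big)\,dy\,dz,\\
\Lambda(w)&=\frac12\sup\Big(\int_{A\times C}w-\int_{B\times C}w\Big)+\frac12\sup\Big(\int_{A\times C}w-\int_{A\times B}w\Big).
\end{align*}
The last two suprema are over subsets $A\le B\le C$ of $[0,1]$ of equal measure. Both are nonnegative, so each is at most $2\Lambda(w)$.

The \emph{band mass} of $w$ is
\[
m(s)=m_w(s)=\iint_{|x-y|\le s}w(x,y)\,dx\,dy\qquad(s>0).
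\]
The \emph{reflection} $w^*(x,y)=w(1-x,1-y)$ has the same $\Gamma$, $\Lambda$ and $m$ as $w$. It exchanges the two terms in each of the definitions above.

\section{Robinson approximation of integrable graphons}\label{sec:approx}

Fix a graphon $w$, a number $\eps>0$ and a dyadic number $\delta\le1$. Put $s_0=\delta/4$. We replace the band mass by the more regular function
\[
\mu(s)=\frac{\eps}{s_0}+\sup_{r\ge s}\Big(\frac sr\Big)^{3/4}m(r).
\]
Since $m$ is nondecreasing,
\begin{equation}\label{eq:mu}
m(s)\le\mu(s)\le\mu(Ks)\le K^{3/4}\mu(s)\qquad(K\ge1).
\end{equation}
For dyadic $s\ge s_0$, let $h(s)$ be the largest dyadic number not exceeding $2^{-8}(\eps s^2/\mu(s))^{1/3}$. From $\mu(s)\ge\eps/s$ and \eqref{eq:mu} we get
\begin{equation}\label{eq:h}
h(s)\le s/256,\qquad h(2s)\in\{h(s),2h(s)\}.
\end{equation}
Put $h_0=h(s_0)$.

Let $\N_s$ be the union of the $s$-squares $I\times J$ with $I$ and $J$ equal or adjacent, and let $\Z_s=\N_{2s}\setminus\N_s$. Up to null sets,
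\begin{equation}\label{eq:zones}
\{|x-y|\le s\}\subseteq\N_s\subseteq\{|x-y|\le2s\},\qquad
\Z_s\subseteq\{s\le|x-y|\le4s\}.
\end{equation}
The set $\N_{s_0}$ and the zones $\Z_s$ with $s_0\le s\le1/4$ partition the unit square. Each $\Z_s$ is a union of $s$-squares.

\begin{definition}\label{def:U}
Let $v=w_{h_0}$ on $\N_{s_0}$, and $v=w_{h(s)}$ on $\Z_s$ for $s_0\le s\le1/4$. Let $(v_{ij})_{i\le j}$ be the triangular array of values of $v$ on the $h_0$-squares. Sort each row of this array so that it is nonincreasing in $j$. Then sort each column so that it is nondecreasing in $i$. The \emph{Robinson approximation} $U_w$ is the symmetric step graphon given by the resulting array.
\end{definition}

To measure the cost of sorting, let
\[
\rho(w)=h_0^2\sum_i\ \min_{g_i\ge g_{i+1}\ge\cdots}\ \sum_{j\ge i}|v_{ij}-g_j|.
\]
The construction of $v$ commutes with reflection, so $\rho(w^*)$ is the corresponding quantity for the columns.

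\begin{lemma}\label{lem:sort}
The graphon $U_w$ is Robinson, $0\le U_w\le\|w\|_\infty$, and
\[
\|v-U_w\|_1\le4\big(\rho(w)+\rho(w^*)\big).
\]
\end{lemma}

\begin{proof}
After the rows are sorted, each entry of column $j$ is at least the entry of column $j+1$ in the same row. Hence, for $i\le j$, the $i$th smallest entry of column $j$ is at least the $i$th smallest entry of column $j+1$. The rows therefore remain sorted after the second step, and $U_w$ is Robinson. All its values are averages of $w$.

Let $P$ and $Q$ denote row sorting and column sorting. Sorting does not increase the $\ell^1$-distance between two sequences, and it fixes sorted sequences. So, in the $\ell^1$-norm on triangular arrays with weight $h_0^2$, we have $\|v-Pv\|\le2\rho(w)$ and $\|v-Qv\|\le2\rho(w^*)$. Consequently
\[
\|v-QPv\|\le\|v-Qv\|+\|Qv-QPv\|\le2\rho(w^*)+2\rho(w).
\]
Passing to the full square costs at most a factor $2$.
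\end{proof}

We can now state the general form of our main result. Here and below, sums over scales run over dyadic numbers.

\begin{theorem}\label{thm:main}
Let $w$ be a graphon with $\min\{\Gamma(w),\Lambda(w)\}\le\eps$, where $\eps>0$. For every dyadic $\delta\le1$, the graphon $U_w$ of Definition~\ref{def:U} satisfies
\[
\cut{w-U_w}\lesssim m(\delta)+\frac\eps\delta+\eps^{1/3}\sum_{\delta\le s\le1}\Big(\frac{m(s)^2}{s}\Big)^{1/3}.
\]
\end{theorem}

The proof is given in Section~\ref{sec:proof}. We first deduce the $L^p$ bounds.

\begin{proof}[Proof of Theorem~\ref{thm:Lp}]
We may assume $p<\infty$, since $\|w\|_3\le\|w\|_\infty$. H\"older's inequality gives $m(s)\le(2s)^{1-1/p}$. Let $\delta$ be the largest dyadic number not exceeding $\eps^{p/(2p-1)}$. Then
\[
m(\delta)+\eps/\delta\lesssim\eps^{(p-1)/(2p-1)}\lesssim\omega_p(\eps),
\qquad
\big(m(s)^2/s\big)^{1/3}\lesssim s^{(p-2)/(3p)}.
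\]
If $p>2$, the sum in Theorem~\ref{thm:main} is $O_p(1)$. If $p<2$, it is $O_p(\delta^{(p-2)/(3p)})$, and $\eps^{1/3}\delta^{(p-2)/(3p)}\asymp\omega_p(\eps)$.

If $p=2$, let $g(t)=\int w(x,x+t)\,dx$. Then $m(s)=2\int_0^sg$ and $\|g\|_2\le1$. By Hardy's inequality,
\[
\sum_s\frac{m(s)^2}s\le2\int_0^\infty\Big(\frac{m(t)}t\Big)^2dt\le32.
\]
The sum in Theorem~\ref{thm:main} has $O(\log(1/\eps))$ terms. By H\"older's inequality it is $O(\log^{2/3}(1/\eps))$.
\end{proof}

\section{Local estimates and proof of Theorem~\ref{thm:main}}\label{sec:proof}

We keep the notation of Section~\ref{sec:approx}, and assume that $\Gamma(w)\le\eps$ or $\Lambda(w)\le\eps$. Define
\[
\Sigma_s=\{(x,y)\in[0,1]^2:\ s/4\le y-x\le4s\},\qquad
E(h,s)=\frac{s\eps}{h^2}+\frac{h\mu(s)}s.
\]
We will show that, on the band $\Sigma_s$, both the error of averaging over $h$-squares and the cost of making the rows monotone are $O(E(h,s))$. The choice $h=h(s)$ balances the two terms of $E$. Note that $E(h,8s)\le8E(h,s)$, by \eqref{eq:mu}.

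\subsection{Localizing $\Gamma$ near the diagonal}

Let $h\le\ell\le s$ be dyadic, with $h\le1$. For $I\in\I_h$ with right endpoint $b$, put
\[
P_I=P_I(\ell,s)=\{(y,z)\in[0,1]^2:\ b\le y<b+s,\ 0<z-y\le\ell\},
\]
and define
\[
X(h,\ell,s)=\sup_{S\subseteq[0,1]}\ \sum_{I\in\I_h}\iint_{P_I}[D_{S\cap I}]_+.
\]
Unlike $\Gamma$, this quantity allows no cancellation between different intervals $I$.

\begin{lemma}\label{lem:local}
If $\Gamma(w)\le\eps$, then $X(h,\ell,s)\lesssim\ell\,(h/\ell)^{1/10}E(h,s)$.
\end{lemma}

\begin{proof}
We show that, for every dyadic $r\ge s$,
\begin{equation}\label{eq:X}
X(h,\ell,s)\le130\,\frac rh\,\eps+2\,\frac{s\ell^2}{r^2}\,m(4r).
\end{equation}
This suffices. Indeed, take $r\asymp s(\ell/h)^{9/10}$. The first term is then at most a constant times $\ell(h/\ell)^{1/10}s\eps/h^2$. By \eqref{eq:mu}, the second is at most a constant times
\[
\frac{\ell^2}{s}\Big(\frac sr\Big)^{5/4}\mu(s)\asymp\ell\Big(\frac h\ell\Big)^{1/8}\frac{h\mu(s)}s.
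\]

For a shift $\sigma\in\{0,\ell,\dots,r-\ell\}$ and $k\in\mathbb Z$, define
\begin{gather*}
R_k=[\sigma+kr,\sigma+(k+1)r),\qquad F_k=\bigcup_{j\le k-2}R_j,\\
\Pi_k=\{(y,z)\in[0,1]^2:\ y\in R_k\cup R_{k+1},\ 0<z-y\le\ell\}.
\end{gather*}
The first two steps bound how much the distant set $F_k$ can hide on $\Pi_k$. The third step isolates single intervals.

\smallskip\noindent\textbf{Step 1.} The shift can be chosen so that
\begin{equation}\label{eq:step1}
-\sum_k\iint_{\Pi_k}D_{F_k}\le\frac{\ell^2}r\,m(4r).
\end{equation}
For $x\in R_j$, let $C(x)$ consist of the left endpoints of $R_{j+2}$ and $R_{j+3}$. These are the two points of $(x+r,x+3r]$ congruent to $\sigma$ modulo $r$. The left side of \eqref{eq:step1} equals
\[
\int_0^1\sum_{c\in C(x)}\int_0^\ell\int_{c\le y\le1-t}\big(w(x,y)-w(x,y+t)\big)\,dy\,dt\,dx.
\]
The innermost integral telescopes. As $w\ge0$, it is at most $\int_c^{c+\ell}w(x,y)\,dy$. When $\sigma$ runs over its $r/\ell$ values, the intervals $[c,c+\ell)$ are disjoint and lie in $[x,x+4r]$. So \eqref{eq:step1} holds on average over $\sigma$, and we fix a shift for which it holds.

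\smallskip\noindent\textbf{Step 2.} For every $A\subseteq[0,1]$,
\begin{equation}\label{eq:step2}
\sum_k\iint_{\Pi_k}[-D_{A\cap F_k}]_+\le64\eps+\frac{\ell^2}r\,m(4r).
\end{equation}
Keep each block $R_j$ independently with probability $1/2$, and let $A'$ be the part of $A$ in the kept blocks. Each pair $(y,z)$ lies in at most two sets $\Pi_k$, so
\[
\sum_k\iint_{\Pi_k}[D_{A'\cap[0,y]}]_+\le2\eps.
\]
With probability $1/8$, none of $R_{k-1},R_k,R_{k+1}$ is kept. Given this event, the mean of $D_{A'\cap[0,y]}$ at a point of $\Pi_k$ is $\frac12D_{A\cap F_k}$. Jensen's inequality yields
\[
\sum_k\iint_{\Pi_k}[D_{A\cap F_k}]_+\le32\eps.
\]
The same bound holds for the complement of $A$. Now \eqref{eq:step2} follows from \eqref{eq:step1} and the identity
\[
[-D_{A\cap F_k}]_+=[D_{A\cap F_k}]_++D_{F_k\setminus A}-D_{F_k}.
\]

\smallskip\noindent\textbf{Step 3.} Fix $S\subseteq[0,1]$ and put $\theta=h/r$. Divide each block $R_k$ into $r/h$ intervals of length $h$. For each even $k$, choose one of them, $I_k$, uniformly and independently. Let
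\[
A=S\cap\bigcup_{k\text{ even}}I_k,\qquad S'=S\cap\bigcup_{k\text{ even}}R_k.
\]
Let $k$ be even, and let $I\in\I_h$ lie in $R_k$. Then $P_I\subseteq\Pi_k$, because $s\le r$. The event $I_k=I$ has probability $\theta$. Given this event, the mean of $D_{A\cap[0,y]}$ at a point of $P_I$ is $D_{S\cap I}+\theta D_{S'\cap F_k}$. The sets $\Pi_k$ with $k$ even are disjoint, so Jensen's inequality gives
\[
\eps\ge\theta\sum_{k\text{ even}}\ \sum_{I\subseteq R_k}\iint_{P_I}\Big([D_{S\cap I}]_+-\theta\,[-D_{S'\cap F_k}]_+\Big).
\]
Each pair $(y,z)$ lies in at most $s/h$ of the sets $P_I$. By \eqref{eq:step2},
\[
\sum_{k\text{ even}}\ \sum_{I\subseteq R_k}\iint_{P_I}[D_{S\cap I}]_+\le\frac rh\,\eps+\frac sr\Big(64\eps+\frac{\ell^2}r\,m(4r)\Big).
\]
Adding the same estimate for odd $k$ proves \eqref{eq:X}.
\end{proof}

\subsection{The error of averaging}

\begin{lemma}\label{lem:osc}
Let $s\le1$ and $h\le s/64$ be dyadic. For all $S,T\subseteq[0,1]$,
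\begin{equation}\label{eq:osc}
\sum_Q\Big|\int_{Q\cap(S\times T)}(w-w_h)\Big|\lesssim E(h,s),
\end{equation}
where $Q$ runs over the $h$-squares that meet $\Sigma_s$. In particular,
\begin{equation}\label{eq:L1}
\|w_{h/2}-w_h\|_{L^1(\Sigma_s)}\lesssim E(h,s).
\end{equation}
\end{lemma}

\begin{proof}
List $\I_h$ in increasing order as $I_1,I_2,\dots$. If $I_i\times I_j$ meets $\Sigma_s$, then $s/(8h)\le j-i\le5s/h$. There are at least $s/(32h)$ even integers $k$ in $[4,s/(8h)]$. For one of them, the squares with $j-i\in\{k-2,k-1\}$ carry mass at most $32(h/s)m(s)$. Let
\[
\Q=\{I_i\times I_j:\ k\le j-i\le5s/h\}.
\]
It is enough to prove \eqref{eq:osc} with the sum taken over $\Q$. For $Q=I_i\times I_j\in\Q$, put $Q'=I_{i+1}\times I_{j-1}$. By telescoping and $w\ge0$,
\begin{equation}\label{eq:tele}
\sum_{Q\in\Q}\Big(\int_{Q'}w-\int_Qw\Big)\le32\,\frac hs\,m(s).
\end{equation}

We replace $S$ and $T$ by balanced weights. On $I\in\I_h$, let $\sigma=|S\cap I|/h$, $a_1=\frac12(1+\one_S-\sigma)$ and $a_2=1-a_1$. Both weights take values in $[0,1]$ and have mean $1/2$ on $I$, and
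\[
\one_S=(1+\sigma)a_1-(1-\sigma)a_2.
\]
Define $b_1,b_2$ from $T$ in the same way. For each of the four pairs $(a,b)$ with $a\in\{a_1,a_2\}$ and $b\in\{b_1,b_2\}$, put
\[
e_Q(a,b)=\int_Qa(x)b(y)w-\frac14\int_{Q'}w.
\]
These four numbers sum to $\int_Qw-\int_{Q'}w$. Subtracting their mean from $e_Q(a,b)$ gives $\int_Qa(x)b(y)(w-w_h)$. Hence
\begin{align*}
\Big|\int_{Q\cap(S\times T)}(w-w_h)\Big|&\le8\sum_{a,b}|e_Q(a,b)|\\
&=16\sum_{a,b}[e_Q(a,b)]_++8\Big(\int_{Q'}w-\int_Qw\Big).
\end{align*}
By \eqref{eq:tele}, it remains to bound $\sum_Q[e_Q(a,b)]_+$ for a fixed pair $(a,b)$. Write $e_Q(a,b)=e'_Q+e''_Q$, where
\begin{align*}
e'_Q&=\int_{I_i\times I_j}a(x)b(y)w-\frac12\int_{I_i\times I_{j-1}}a(x)w,\\
e''_Q&=\frac12\int_{I_i\times I_{j-1}}a(x)w-\frac14\int_{I_{i+1}\times I_{j-1}}w.
\end{align*}

Suppose $\Lambda(w)\le\eps$. We have $e'_Q=\iint f_1(x)(f_3(y)-f_2(y))w$, with $f_1=a\one_{I_i}$, $f_2=\frac12\one_{I_{j-1}}$ and $f_3=b\one_{I_j}$. Each of these functions has integral $h/2$, and the expression is affine in each of them. Among $[0,1]$-valued functions on an interval with a given integral, the integral against a fixed function is maximized by an indicator. So we may replace $f_1,f_2,f_3$ in turn by indicators of sets of measure $h/2$ in the same intervals, without decreasing the expression. This gives $e'_Q\le2\eps$, and likewise $e''_Q\le2\eps$. Since $|\Q|\le5s/h^2$, the required bound follows.

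Suppose $\Gamma(w)\le\eps$. We have $I_{j-1}\times I_j\subseteq P_{I_i}(2h,8s)$ and
\[
e'_Q=\frac1h\int_0^1\iint_{I_{j-1}\times I_j}b(z)\,D_{\{a>t\}\cap I_i}(y,z)\,dy\,dz\,dt.
\]
Therefore $\sum_Q[e'_Q]_+\le X(h,2h,8s)/h\lesssim E(h,s)$, by Lemma~\ref{lem:local}. After reflection, $e''_Q$ has the same form as $e'_Q$, with $1/2$ in place of $a$ and the reflection of $a$ in place of $b$. So it obeys the same bound. This proves \eqref{eq:osc}.

For \eqref{eq:L1}, let each of $S$ and $T$ be the union of the left halves, or of the right halves, of the intervals in $\I_h$. Then add the four resulting inequalities.
\end{proof}

\subsection{The cost of making rows monotone}

A nonincreasing function $g$ satisfies $\int gq'\ge0$ for every nonnegative Lipschitz function $q$ of compact support. The next lemma says that the rows of $w_h$ nearly have this property.

\begin{lemma}\label{lem:row}
Let $s\le1$ and $h\le s/64$ be dyadic. Let $q:[0,1]\times\mathbb R\to[0,\infty)$ be $1$-Lipschitz in its second variable and vanish outside $\Sigma_s$. Then
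\[
-\iint w_h\,\partial_yq\lesssim E(h,s).
\]
\end{lemma}

\begin{proof}
Fix $x\in I\in\I_h$. Write $f=w_h(x,\cdot)$, and abbreviate $q(x,\cdot)$ to $q$.

Suppose $\Lambda(w)\le\eps$. To the right of $I$ we have $f(z)-f(y)\le2\eps/h^2$ whenever $y<z\le1$. There, the nonincreasing function $g(y)=\sup_{y\le z\le1}f(z)$ is within $2\eps/h^2$ of $f$. Thus
\[
-\int fq'\le\int(g-f)q'\le8s\eps/h^2,
\]
and we integrate over $x$.

Suppose $\Gamma(w)\le\eps$. We expand $q$ into tent functions with nonnegative coefficients. Let $q^{(h)}$ be the piecewise linear interpolation of $q$ at the points of $h\mathbb Z$. For dyadic $\ell>h$, let $q^{(\ell)}$ be the interpolation of $[q-2\ell]_+$ at the points of $\ell\mathbb Z$. As $q\le2s$, we have $q^{(s)}=0$. Since $f$ is constant on the intervals of $\I_h$,
\[
\int fq'=\int f\,(q^{(h)})'=\sum_{h\le\ell\le s/2}\int f\,(q^{(\ell)}-q^{(2\ell)})'.
\]
At every $y\in\ell\mathbb Z$, the Lipschitz condition gives
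\[
[q(y)-5\ell]_+\le q^{(2\ell)}(y)\le[q(y)-3\ell]_+.
\]
So $c_\ell(y):=q^{(\ell)}(y)-q^{(2\ell)}(y)$ lies in $[0,5\ell]$. Moreover $q^{(\ell)}-q^{(2\ell)}=\sum_{y\in\ell\mathbb Z}c_\ell(y)\tau_y$, where $\tau_y(t)=[1-|t-y|/\ell]_+$.

If $c_\ell(y)>0$, then either $\ell>h$ and $q(y)>2\ell$, or $\ell=h$ and $q(y)>0$. In both cases $[y-\ell,y+\ell]\subseteq[x+h,x+5s]\cap[0,1]$. Hence the square $K_y=(y-\ell,y)\times(y,y+\ell)$ lies in $P_I(2\ell,8s)$, and
\[
-\int f\tau_y'=\frac1\ell\int_y^{y+\ell}f-\frac1\ell\int_{y-\ell}^yf=\frac1{h\ell^2}\iint_{K_y}D_I.
\]
For fixed $\ell$ the squares $K_y$ are disjoint. We sum over $y$ and $\ell$, integrate over $x$, and apply Lemma~\ref{lem:local} to get
\[
-\iint w_h\,\partial_yq\le\sum_{h\le\ell\le s/2}\frac5\ell\,X(h,2\ell,8s)\lesssim E(h,s)\sum_{\ell\ge h}\Big(\frac h\ell\Big)^{1/10}\lesssim E(h,s).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

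Put $E_s=E(h(s),s)$ and $\mathcal E=m(\delta)+\sum_{s_0\le s\le1}E_s$. By the choice of $h(s)$, we have $E_s\asymp(\eps\mu(s)^2/s)^{1/3}$.

\smallskip\noindent\textbf{Bounding $\cut{w-v}$.}
The integral of $|w-v|$ over $\N_{s_0}$ is at most $2m(\delta)$. The half of $\Z_s$ above the diagonal is a union of $h(s)$-squares contained in $\Sigma_s$, and the other half is its transpose. Applying \eqref{eq:osc} to each zone gives
\begin{equation}\label{eq:wv}
\cut{w-v}\lesssim\mathcal E.
\end{equation}

\smallskip\noindent\textbf{Bounding $\rho(w)$.}
For $x\in[0,1]$, let $a=a(x)$ be the left endpoint of the interval of $\I_{h_0}$ containing $x$. Consider the space of functions on $[a,1]$ that are constant on the intervals of $\I_{h_0}$. The nonincreasing functions form a closed convex cone in this space. By the Hahn--Banach theorem, the $L^1$-distance from $v(x,\cdot)$ to this cone equals $\int_a^1v(x,y)\psi(y)\,dy$ for some $\psi$ in the space such that $|\psi|\le1$ and $\int g\psi\le0$ for all $g$ in the cone.

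Set $q(x,y)=-\int_a^y\psi$ for $y\in[a,1]$, and $q(x,y)=0$ otherwise. Taking $g=\pm1$ shows that $q(x,1)=0$. Taking indicators of initial segments shows that $q\ge0$. Thus $q$ is $1$-Lipschitz in $y$, it satisfies $0\le q(x,y)\le[y-a(x)]_+$, and
\[
\rho(w)=-\iint v\,\partial_yq.
\]

For dyadic $s$ with $s_0<s\le1$, let $\chi_s$ vanish outside $(s/2,2s)$, equal $1$ at $s$, and be linear on $[s/2,s]$ and $[s,2s]$. Let $\chi_{s_0}$ equal $1$ on $(-\infty,s_0]$, vanish on $[2s_0,\infty)$, and be linear in between. These functions sum to $1$ on $[0,1]$. So $q=\sum_sq_s$, where
\[
q_s(x,y)=\chi_s\big(y-a(x)\big)\,q(x,y).
\]
Since $|t\chi_s'(t)|\le2$, each $q_s$ is $3$-Lipschitz in $y$.

The function $q_{s_0}$ is supported in $\N_{2s_0}$, on which $v$ and $w$ have the same integral. It therefore contributes at most $3m(\delta)$ to $\rho(w)$.

For $s>s_0$, the function $q_s$ is supported in $\Sigma_s$, because $h_0\le s/4$. By \eqref{eq:zones}, at almost every point of $\Sigma_s$ we have $v=w_{h(s')}$ for some $s'\in[s/16,4s]$. By \eqref{eq:h}, $h(s)/16\le h(s')\le4h(s)\le s/64$. Six applications of \eqref{eq:L1} give $\|v-w_{h(s)}\|_{L^1(\Sigma_s)}\lesssim E_s$. Together with Lemma~\ref{lem:row}, this yields
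\[
-\iint v\,\partial_yq_s\le-\iint w_{h(s)}\,\partial_yq_s+3\|v-w_{h(s)}\|_{L^1(\Sigma_s)}\lesssim E_s.
\]
Hence $\rho(w)\lesssim\mathcal E$, and the same holds for $w^*$. Lemma~\ref{lem:sort} and \eqref{eq:wv} now give $\cut{w-U_w}\lesssim\mathcal E$.

\smallskip\noindent\textbf{Summing over the scales.}
For dyadic $s\le1$ we have $\mu(s)\le\eps/s_0+2\sum_{s\le r\le1}(s/r)^{3/4}m(r)$. The map $t\mapsto t^{2/3}$ is subadditive, so
\[
E_s\lesssim\frac{\eps}{s_0^{2/3}s^{1/3}}+\eps^{1/3}\sum_{s\le r\le1}\Big(\frac sr\Big)^{1/6}\Big(\frac{m(r)^2}r\Big)^{1/3}.
\]
Summing the geometric series in $s$ gives
\[
\mathcal E\lesssim m(\delta)+\frac\eps\delta+\eps^{1/3}\sum_{s_0\le r\le1}\Big(\frac{m(r)^2}r\Big)^{1/3}.
\]
The terms with $r=\delta/4$ and $r=\delta/2$ are each at most twice the term with $r=\delta$. This proves the theorem.\qed

\section{Optimality of the bounds}\label{sec:sharp}

The upper bounds in Theorem~\ref{thm:sharp} are contained in Theorem~\ref{thm:Lp}. The lower bounds come from the three propositions below. Since $\Phi_p^\Psi$ is nondecreasing, we need only consider small $\eps$.

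\subsection{Graphons concentrated near the diagonal}

\begin{proposition}\label{prop:band}
For $1\le p<2$ and $\Psi\in\{\Gamma,\Lambda\}$, we have $\Phi_p^\Psi(\eps)\gtrsim\eps^{(p-1)/(2p-1)}$.
\end{proposition}

\begin{proof}
Let $n\ge6$, $h=1/n$ and $M=(4h)^{-1/p}$. Let $w(x,y)=M$ if $2h\le|x-y|\le4h$, and $w(x,y)=0$ otherwise. Then $\|w\|_p\le1$.

Each positive part in the definition of $\Gamma(w)$ is at most $2hM$, and vanishes when $z-y>4h$. So $\Gamma(w)\le16Mh^2$. If $A\le C$, then $A\times C$ meets the support of $w$ in area at most $8h^2$. So $\Lambda(w)\le8Mh^2$.

Let $I_i=[(i-1)h,ih)$, and consider the linear functional
\[
f\longmapsto\sum_{i=1}^{n-3}\Big(\int_{I_i\times I_{i+3}}f-\int_{I_i\times I_{i+1}}f\Big).
\]
It is nonpositive on Robinson functions and equals $(n-3)Mh^2$ at $w$. By \eqref{eq:cut}, it is bounded by $8\cut f$. Hence $d(w)\ge Mh/16\gtrsim h^{1-1/p}$. Now take the least $n\ge6$ with $16h^{2-1/p}\le\eps$.
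\end{proof}

\subsection{Rapidly oscillating graphons}

\begin{proposition}\label{prop:lambda}
We have $\Phi_p^\Lambda(\eps)\gtrsim\eps^{1/3}$ for every $p$, and $\Phi_2^\Lambda(\eps)\gtrsim\omega_2(\eps)$.
\end{proposition}

\begin{proof}
Let $\eta>0$ and $64\eta^2\le b\le1$, and put $g(t)=(t+b)^{-1/2}$. Divide $[0,1]$ into $n$ equal intervals $I_1,\dots,I_n$, and let $r=(-1)^i$ on $I_i$. Define
\[
w(x,y)=g(|x-y|)+\eta\,g(|x-y|)^2\,r(x)r(y),\qquad K=\iint_{[0,1]^2} g(|x-y|)^2.
\]
Then $0\le w(x,y)\le2g(|x-y|)$, so $\|w\|_2\le2\sqrt K$.

We first show that $\Lambda(w)\le128\eta^3$. Let $\alpha>0$, $x\le y$ and $z\ge y+\alpha$, and put $\tau=y-x+b$. Since $1-(1+t)^{-1/2}\ge\frac14\min\{1,t\}$ for $t\ge0$,
\[
w(x,z)-w(x,y)\le\frac{2\eta}\tau-\frac1{4\sqrt\tau}\min\Big\{1,\frac\alpha\tau\Big\}.
\]
As $\tau\ge64\eta^2$, the right side can be positive only if $\alpha<8\eta\sqrt\tau$. In that case $2\eta/\tau\le128\eta^3/\alpha^2$. So in all cases
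\begin{equation}\label{eq:point}
w(x,z)-w(x,y)\le128\eta^3/\alpha^2.
\end{equation}
Now let $A\le B\le C$ have measure $\alpha$. Let $y(t)$ and $z(t)$, $0<t<\alpha$, be the increasing measure preserving parametrizations of $B$ and $C$. The interval $[y(t),z(t)]$ contains measure $\alpha-t$ of $B$ and measure $t$ of $C$, so its length is at least $\alpha$. Integrating \eqref{eq:point} over $x\in A$ and $t$ gives $\int_{A\times C}w-\int_{A\times B}w\le128\eta^3$. The other term of $\Lambda$ is symmetric.

Next we bound $d(w)$. For symmetric $f$, write $f_{ij}=\int_{I_i\times I_j}f$ and define
\[
\mathcal T(f)=\sum_{\substack{i<j<n\\ j-i\text{ odd}}}(f_{i,j+1}-f_{ij})
=\frac12\sum_{i,j}(-1)^{i+j}f_{ij}-\frac12\sum_if_{ii}+\sum_{n-i\text{ odd}}f_{in}.
\]
The first expression shows that $\mathcal T\le0$ on Robinson functions. The second, with \eqref{eq:cut}, shows that $|\mathcal T(f)|\le5\cut f$. It also shows that $\mathcal T(w)\to\eta K/2$ as $n\to\infty$, because $g$ is continuous on $[0,1]$. Thus $d(w)\ge\eta K/11$ for large $n$.

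Both $\Lambda$ and $d$ are positively homogeneous. If $b=1$, then $K\ge1/2$ and $0\le w/2\le1$. Taking $\eta=\eps^{1/3}/4$ proves the first claim.

If $b=64\eta^2$ and $\eta$ is small, then $K\asymp\log(1/\eta)$. The graphon $w'=w/(2\sqrt K)$ satisfies
\[
\|w'\|_2\le1,\qquad\Lambda(w')\le64\eta^3/\sqrt K,\qquad d(w')\ge\eta\sqrt K/22.
\]
Taking $\eta=c\,\eps^{1/3}\log^{1/6}(1/\eps)$, with $c$ a small constant, proves the second claim.
\end{proof}

\subsection{Random perturbations of low rank}

For $\Gamma$ we need a perturbation that is visible in cut-norm, but whose derivatives largely cancel when they are integrated over any large product set.

\begin{proposition}\label{prop:gamma}
For every $p$, we have $\Phi_p^\Gamma(\eps)\gtrsim\eps^{1/3}\log^{-7/3}(1/\eps)$.
\end{proposition}

\begin{proof}
Let $n$ be large. Put $h=1/(4n)$, $L=\log n$ and $N=\lceil C_0L^3\rceil$, where the absolute constant $C_0$ is chosen below. We construct a $[0,1]$-valued graphon $w$ with
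\begin{equation}\label{eq:goal}
d(w)\gtrsim h/L,\qquad\Gamma(w)\lesssim L^4h^3.
\end{equation}
The proposition follows by taking $h$ to be about $c\,\eps^{1/3}\log^{-4/3}(1/\eps)$, with $c$ a small constant.

\smallskip\noindent\textbf{Construction.}
Choose $\mathbf x_1,\dots,\mathbf x_n,\mathbf y_1,\dots,\mathbf y_n\in\{-1,1\}^N$ uniformly and independently, and let $\xi_{ij}=\langle\mathbf x_i,\mathbf y_j\rangle/\sqrt N$. With probability tending to $1$, the following hold.
\begin{itemize}
\item[(a)] $|\xi_{ij}|\le3\sqrt L$ for all $i,j$.
\item[(b)] $\sum_{i,j}\xi_{ij}^2\ge n^2/2$.
\item[(c)] If $|c_i|\le1$ and $\sum_i|c_i|\le\alpha$, then $\|\sum_ic_i\mathbf x_i\|_2\le7(\sqrt{\alpha N}+\alpha\sqrt L)$. The same is true of the $\mathbf y_j$.
\end{itemize}
Property (a) follows from Hoeffding's inequality. Property (b) follows from Chebyshev's inequality, since the $\xi_{ij}$ are pairwise independent with $\mathbb E\xi_{ij}^2=1$ and $\mathbb E\xi_{ij}^4\le3$.

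For (c), first let $c\in\{-1,0,1\}^n$ have $k\ge1$ nonzero entries. The coordinates of $\sum c_i\mathbf x_i$ are independent, and each coordinate $Y$ is a sum of $k$ independent signs, so $\mathbb Ee^{Y^2/(4k)}\le\sqrt2$. By Markov's inequality,
\[
\Big\|\sum_ic_i\mathbf x_i\Big\|_2^2\le4k(N+3kL)
\]
except with probability at most $n^{-3k}$. There are at most $(2n)^k$ such vectors $c$, so a union bound covers all $k$ and $c$. A general $c$ as in (c) is a convex combination of vectors in $\{-1,0,1\}^n$ with at most $\lceil\alpha\rceil$ nonzero entries. This gives (c) for $\alpha\ge1$. For $\alpha<1$, use the triangle inequality.

Fix vectors satisfying (a)--(c). For $1\le i,j\le n$, let $I_i=[(i-1)h,ih)$ and $J_j=\frac12+I_j$. Put $\beta(t)=\sin(2\pi t/h)$, and define
\[
F(x,y)=\xi_{ij}\,\beta(x)\beta(y)\quad\text{on }I_i\times J_j,\qquad F=0\text{ elsewhere}.
\]
The function $F$ is Lipschitz and is supported in $[0,\frac14]\times[\frac12,\frac34]$. With $\lambda=15000\sqrt L$, set
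\[
w(x,y)=\tfrac13\Big(2-|x-y|+\lambda h\big(F(x,y)+F(y,x)\big)\Big).
\]
By (a), $t_0:=2\lambda h\|F\|_\infty\lesssim Lh$. For large $n$ we therefore have $t_0\le1/8$ and $0\le w\le1$.

\smallskip\noindent\textbf{Bounding $d(w)$.}
Let $u$ be Robinson and $x<1/4$. Pairing the two halves of $J_j$ gives
\[
\Big|\int_{J_j}u(x,y)\beta(y)\,dy\Big|\le\frac h2\big(u(x,\inf J_j)-u(x,\sup J_j)\big).
\]
The right sides sum over $j$ to
\[
\frac h2\big(u(x,\tfrac12)-u(x,\tfrac34)\big)\le2h\Big(\int_{1/4}^{1/2}u(x,y)\,dy-\int_{3/4}^1u(x,y)\,dy\Big).
\]
Integrating over $x$ and using (a), we obtain $|\iint uF|\le12h\sqrt L\,\cut u$. This applies in particular to the Robinson graphon $(2-|x-y|)/3$.

By (b), $\iint F^2\ge1/128$. Also, $F/\sqrt N$ is an average of $N$ products $a(x)b(y)$ with $|a|,|b|\le1$. If $u$ is Robinson and $\cut{w-u}\le1$, then $\cut u\le2$, and \eqref{eq:cut} gives
\[
4\sqrt N\,\cut{w-u}\ge\iint(w-u)F\ge\frac{\lambda h}{384}-36h\sqrt L\ge h\sqrt L.
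\]
This is the first half of \eqref{eq:goal}.

\smallskip\noindent\textbf{Bounding $\Gamma(w)$.}
Let $G=\lambda h\,\partial_yF$. For $A,B\subseteq[0,1]$,
\[
\int_{A\times B}G=\frac{2\pi\lambda h^2}{\sqrt N}\Big\langle\sum_ic_i\mathbf x_i,\sum_jc'_j\mathbf y_j\Big\rangle,
\]
where $|c_i|\le|A\cap I_i|/h$ and $|c'_j|\le|B\cap J_j|/h$. Apply (c) with $\alpha=|A|/h$ and with $\alpha=|B|/h$. For large $n$, these two numbers and $N$ are all at most $1/h$. The Cauchy--Schwarz inequality then gives
\[
\Big|\int_{A\times B}G\Big|\lesssim L\sqrt{h|A||B|}+L^{3/2}N^{-1/2}|A||B|,
\]
with a constant independent of $C_0$. Choose $C_0$ so that the last term contributes at most $|A||B|/2$. By the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:drift}
\Big|\int_{A\times B}G\Big|\le|A||B|+O(L^2h).
\end{equation}

For $x\le y<y+t\le1$ we have
\[
3\big(w(x,y+t)-w(x,y)\big)=\int_0^t\big(G(x,y+\tau)-1\big)\,d\tau.
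\]
This is negative if $t>t_0$, if $x>1/4$, or if $y+t<1/2$. Fix $A$, and let $B_t$ be the set of $y\in[0,1-t]$ with $D_{A\cap[0,y]}(y,y+t)>0$. Then $B_t$ is empty for $t>t_0$, and $B_t\subseteq[\frac14,1]$ for $t\le t_0$. With $A'=A\cap[0,\frac14]$, inequality \eqref{eq:drift} gives
\[
3\int_{B_t}D_{A\cap[0,y]}(y,y+t)\,dy\le\int_0^t\Big(\int_{A'\times(B_t+\tau)}(G-1)\Big)d\tau\lesssim tL^2h.
\]
Integrating over $t\le t_0$ bounds the first term of $\Gamma$ by $O(L^4h^3)$. The second term is handled in the same way, with $-\lambda h\,\partial_xF$ in place of $G$ and $A\cap[\frac12,\frac34]$ in place of $A'$. This proves \eqref{eq:goal}.
\end{proof}

Propositions~\ref{prop:band}--\ref{prop:gamma} complete the proof of Theorem~\ref{thm:sharp}.

\section{Recognition of sparse graph sequences with Robinsonian limits}\label{sec:rec}

A convergent sequence cannot concentrate its mass near the diagonal, however it is labeled. This is why Theorem~\ref{thm:main} applies without any $L^p$ hypothesis. We also use \cite[Lemma 5.1]{GJ}: averaging a $[0,1]$-valued Robinson graphon over the $N\times N$ uniform grid changes it by at most $7/N$ in $L^1$. It follows that the Robinson graphons bounded by a given constant form a totally bounded subset of $L^1$.

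\begin{proof}[Proof of Theorem~\ref{thm:rec}]
Write $w_n=\widehat w_{G_n}$ and $\tau(t)=\sup_{|Y|\le t}\int_Yw$. Since $w$ is integrable, $\tau(t)\to0$ as $t\to0$.

Assume (ii) or (iii), and choose $\phi_n$ with $\cut{w_n-w^{\phi_n}}\to0$. The band $\{|x-y|\le s\}$ is covered by two families of disjoint diagonal squares of side at most $2s$. By \eqref{eq:cut}, every graphon $f$ satisfies
\begin{equation}\label{eq:mass}
m_f(s)\le8\cut{f-w^{\phi_n}}+2\tau(2s).
\end{equation}
Apply Theorem~\ref{thm:main} to $w_n$, with $\eps=\eps_n\to0$ and $\delta$ fixed. As $m_{w_n}\le1$, the upper limit of the error is $O(\tau(2\delta))$. Letting $\delta\to0$, we obtain Robinson graphons $u_n$ with $\cut{w_n-u_n}\to0$.

The norms $\|u_n\|_1=\cut{u_n}$ are bounded, say by $M$. For $x<y$ we have $u_n\ge u_n(x,y)$ almost everywhere on $[x,y]^2$, so $u_n(x,y)\le M/(y-x)^2$. By \eqref{eq:mass},
\[
\limsup_n\big\|u_n-\min\{u_n,M/s^2\}\big\|_1\le\limsup_nm_{u_n}(s)\le2\tau(2s)
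\]
for every $s>0$. The truncations are Robinson, so $\{u_n\}$ is totally bounded in $L^1$. Pass to a subsequence that converges in $L^1$ and almost everywhere. Then $u=\liminf u_n$ is finite off the diagonal, satisfies \eqref{eq:robinson}, and has $\delta_\Box(w,u)=0$. This proves (i).

Now assume (i). We may suppose that $w$ itself is Robinson. Choose $\phi_n$ with $\cut{w_n^{\phi_n}-w}\to0$. The graphon $w_n^{\phi_n}$ is a step function for a partition of $[0,1]$ into $N=|V(G_n)|$ sets $P_i$ of equal measure, one for each vertex. Let $v_n$ be obtained by averaging $w$ over the sets $P_i\times P_j$. Averaging does not increase the cut-norm, so $\cut{v_n-w_n^{\phi_n}}\to0$ and $\cut{v_n-w}\to0$.

We claim that $\|v_n-w\|_1\to0$. The $v_n$ are uniformly integrable, so cut-norm convergence implies $\iint(v_n-w)g\to0$ for every bounded $g$. Let $\psi(t)=\sqrt{1+t^2}$. By Jensen's inequality $\iint\psi(v_n)\le\iint\psi(w)$. Hence the nonnegative function
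\[
\psi(v_n)-\psi(w)-\psi'(w)(v_n-w)
\]
has integral tending to $0$. Strict convexity gives $v_n\to w$ in measure, and uniform integrability proves the claim.

Pick $x_i\in P_i$ uniformly and independently. Define a matrix $H$ by $H_{ii}=\sqrt N$, and $H_{ij}=\min\{w(x_i,x_j),\sqrt N\}$ for $i\ne j$. The expected mean absolute difference between $H$ and the matrix of $v_n$ is at most
\[
\big\|v_n-\min\{w,\sqrt N\}\big\|_1+N^{-1/2}+\tau(1/N),
\]
which tends to $0$. Fix an outcome attaining this bound, and label the vertices in increasing order of $x_i$. In this order, $H$ defines a Robinson graphon $u_n$, and $\cut{w_n-u_n}\to0$. Statement (iii) follows, since $\Lambda(w_n)\le2\cut{w_n-u_n}$ by the definition of $\Lambda$.

For (ii), fix a dyadic $h\le1$ and put $f=w_n-u_n$. Split $[0,y]$ into intervals of $\I_h$ and a remainder of length at most $h$. Since $u_n$ is Robinson and $w_n\ge0$, the first positive part in $\Gamma(w_n)$ is at most
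\[
\sum_{I\in\I_h}\Big(\Big|\int_{A\cap I}f(x,z)\,dx\Big|+\Big|\int_{A\cap I}f(x,y)\,dx\Big|\Big)+\int_{y-h}^yw_n(x,z)\,dx.
\]
Its integral over $y$ and $z$ is at most $4\cut f/h+h$. By reflection, $\Gamma(w_n)\le8\cut{w_n-u_n}/h+2h$. Let $n\to\infty$ and then $h\to0$.
\end{proof}

\section{Conclusions and further work}

A graphon with small $\Gamma$ or small $\Lambda$ is close to a Robinson graphon, provided that its mass does not concentrate near the diagonal. On the unit ball of $L^p$, the optimal exponent is $(p-1)/(2p-1)$ up to $p=2$, and $1/3$ from there on.

For $\Lambda$ we have found the worst-case error up to constants for every $p$. For $\Gamma$ and $p\ge2$ we have not closed the polylogarithmic gap in Theorem~\ref{thm:sharp}(iii). In particular, we do not know whether the factor $\log^{2/3}(1/\eps)$, which is necessary for $\Lambda$ at $p=2$, is also necessary for $\Gamma$.

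Finally, we have worked with nonnegative functions, as these are the limits of graphs. Both $\Gamma$ and $\Lambda$ also make sense for signed kernels. A signed Robinson kernel can tend to $-\infty$ along the boundary of the square, so an extension of our construction would have to refine the grid there as well.

\end{document}
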